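\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\adj}{adj}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Be}{\mathcal{B}}
\newcommand{\Ka}{\mathcal{K}}
\newcommand{\Vt}{\widetilde V}
\newcommand{\dd}{\mathrm{d}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{Connecting the web of canonical 3-folds in small codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coughlan connected 121 of the 137 known families of quasismooth canonical 3-folds of codimension $\le3$ by K3 transitions. We prove that all 137 lie in one connected component of the web. Exactly 136 can be connected without leaving the list, and the last is reached through a family of codimension 5. The new transitions are cyclic covers of weighted blowups of singular Fano 3-folds.
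\end{abstract}

\section{Introduction}
We work over $\CC$. By a canonical 3-fold we mean a projective 3-fold with $\QQ$-factorial canonical singularities and ample canonical class. The standard list in codimension $\le3$ has 137 families. It consists of 119 weighted complete intersections \cite{Fletcher,CCC} and 18 Pfaffian families \cite{BKZ}, and their general members are quasismooth with terminal singularities. Coughlan \cite{C} introduced K3 transitions to pass between such families, and raised the question of whether the resulting graph is connected.

\subsection{K3 transitions}
We spell out the definition of \cite[\S1.2]{C}. As in the examples of that paper, the cone condition is imposed on the weighted tangent cone.

\begin{dfn}\label{dfn}
A \emph{K3 transition} $X\to Y$ is given by a projective 3-fold $X_0$ with $K_{X_0}$ ample and canonical singularities outside a Gorenstein point $P$, and a weighted blowup $\sigma\colon Z\to X_0$ of $P$, such that:
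\begin{enumerate}
\item the weighted tangent cone at $P$ is the affine cone over a quasismooth polarised K3 surface $(S,A)$, so that $K_Z=\sigma^*K_{X_0}-S$;
\item $K_Z$ is nef and big, so that $Z$ has a birational morphism to its canonical model $Y_0$;
\item the graded rings $R(X_0,K_{X_0})$ and $R(Z,K_Z)$ deform flatly to the canonical rings of the quasismooth canonical 3-folds $X$ and $Y$.
\end{enumerate}
\end{dfn}

\subsection{The web of canonical 3-folds}
The \emph{web} has a node for each family of canonical 3-folds and an arrow for each K3 transition. By \cite[Theorem 1.3]{C}, 121 of the 137 families are connected; we know of no later improvement. Five more transitions are predicted numerically in \cite{C}, but they would be unprojections of higher type II and are not constructed there. For one family, number 113 in that paper, not even a numerical candidate was found. We settle the question for the whole list.

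\begin{thm}\label{thm!main}
All 137 families lie in a single connected component of the web. More precisely:
\begin{enumerate}
\item The 136 families other than $X_{10,12,18}\subset\PP(3,4,5,5,6,7,9)$ are connected by K3 transitions among themselves.
\item There is no K3 transition, in either direction, between $X_{10,12,18}$ and any of the 137 families.
\item There is a family of quasismooth canonical 3-folds $X^*\subset\PP(1,2,3,3,4,5,5,6,7)$, with $p_g=1$ and $K^3=\frac27$, that has K3 transitions both to $X_{10,12,18}$ and to one of the other 136 families.
\end{enumerate}
\end{thm}

Thus the number 136 is sharp, and one auxiliary family is both necessary and sufficient. Part 3 confirms the suggestion in \cite{C} that further links pass through higher codimension. The theorem rests on the following constructions.

\begin{thm}\label{thm!seven}
The seven K3 transitions $X\to Y$ in Table \ref{tab!seven} exist.
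\end{thm}

\begin{table}[ht]
\centering\small
$\begin{array}{llll}
X&S&Y&\text{from}\\\hline
X_{6,12}\subset\PP(1,2,3,3,4,4)&S_{8,12}\subset\PP(1,3,4,5,7)&Y_{12,18}\subset\PP(3,4,4,5,6,7)&V_1\\
X_{6,8,10}\subset\PP(1,2,3,3,4,5,5)&S_{9,10}\subset\PP(1,3,4,5,6)&Y_{10,21}\subset\PP(3,4,5,5,6,7)&V_2\\
X_{6,8,9}\subset\PP(1,2,3,3,4,4,5)&S_{8,10}\subset\PP(1,3,4,5,5)&Y_{\rm Pf}\subset\PP(3,4,4,5,5,6,7)&V_3\\
X_{6,9}\subset\PP(1,1,2,3,3,4)&S_{10}\subset\PP(1,1,3,5)&Y_{\rm Pf}\subset\PP(1,3,4,5,6,7,8)&V_3\\
X_{10,12}\subset\PP(1,2,3,4,5,6)&S_{11,12}\subset\PP(1,4,5,6,7)&Y_{12,16,18}\subset\PP(4,5,6,6,7,8,9)&V_4\\
X^*&S_{6,10}\subset\PP(2,2,3,4,5)&Y_{10,18}\subset\PP(2,3,4,5,6,7)&V_5\\
X^*&S_{8,10}\subset\PP(1,3,4,5,5)&Y_{10,12,18}\subset\PP(3,4,5,5,6,7,9)&V_6
\end{array}$
\caption{The new transitions. Here $Y_{\rm Pf}$ is defined by five Pfaffians of degrees $12,\dots,16$. The last column names the Fano 3-fold used in the construction.}\label{tab!seven}
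\end{table}

\subsection{Method}
We avoid unprojection altogether. We take $X_0$ to be a cyclic cover of a Fano 3-fold $V$ with a special singular point, and blow up that point in nonlinear coordinates. It is then enough to write down four sections without common zeros, because Gorenstein duality determines the shape of the canonical ring of $Z$.

Building a transition downwards from $X_0$ goes back to the toric constructions of \cite[\S4.2]{C}. Weighted blowups with nef canonical class are also the basis of \cite{CJL}. The format of $X^*$ is the extrasymmetric twisted form of $\PP^2\times\PP^2$, which \cite[\S9.1]{BKR} traces to Dicks' thesis. We do not need, and do not determine, the curves contracted by $Z\to Y_0$.

Section \ref{sec!props} sets up the covering construction. Section \ref{sec!web} deduces Theorem \ref{thm!main} from Theorem \ref{thm!seven}. The first five transitions are constructed in Section \ref{sec!five}, and the last two in Section \ref{sec!codim5}.

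\section{Properties of K3 transitions and cyclic covers}\label{sec!props}
\subsection{Invariants}
We write $(b,r)$ for a point $\frac1r(1,-1,b)$ of a basket. The following formulas are stated in \cite[\S2]{C}. We include the proof because we reuse it.

\begin{lemma}\label{lem!invts}
For a K3 transition $X\to Y$ and $n\ge2$,
\begin{equation}\label{eq!pluri}
P_n(X)=P_n(Y)+\sum_{j=0}^{n-1}h^0(S,jA).
\end{equation}
Moreover $\chi(\Oh_Y)=\chi(\Oh_X)+1$ and $\Be(Y)=\Be(X)\cup\Be(S)$.
\end{lemma}
\begin{proof}
Put $H=\sigma^*K_{X_0}$ and consider
\[0\to\Oh_Z(nH-(j+1)S)\to\Oh_Z(nH-jS)\to\Oh_S(jA)\to0.\]
We have $H^1(S,jA)=0$, and $H^1(Z,nH-nS)=0$ by Kawamata--Viehweg vanishing. By descending induction on $j<n$, these sequences are exact on global sections. This gives \eqref{eq!pluri}. Now insert orbifold Riemann--Roch \cite{YPG} for $X$ and $S$. This expresses $P_n(Y)$ by Reid's formula with data $K_X^3-A^2$, $\chi(\Oh_X)+1$ and $\Be(X)\cup\Be(S)$. The plurigenera determine these data uniquely \cite{Inverting}.
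\end{proof}

\subsection{The covering construction}
Let $V=\Proj R$ be a well formed 3-fold, where $R$ is a Gorenstein graded ring with $\omega_R=R(-\iota)$ and $\iota\ge2$. Fix $0\ne s\in R_1$ and put $D=(s=0)$. Differentials of forms are always taken on affine cones. We assume:
\begin{itemize}
\item[(A)] $V$ is quasismooth along $D$.
\item[(B)] The chart $s=1$ is a hypersurface $f=0$ in $\AA^4$, with coordinates of weights $\alpha_1,\dots,\alpha_4$ having no common factor. The leading (lowest weight) form $\bar f$ has weight $\sum\alpha_i-\iota-1$ and an isolated critical point.
\end{itemize}
Let $P$ be the origin, and $\Vt\to V$ its weighted blowup, with exceptional divisor $E=(\bar f=0)\subset\PP(\alpha)$. Then $\Vt$ is quasismooth along $E$. Let $H$ be the pullback of $\Oh_V(1)$ and $L=H-E$. By adjunction, $K_{\Vt}=-\iota L$. Put
\[W=\bigoplus_{n\ge0}W_n,\qquad W_n=H^0(\Vt,nL)=\{w\in R_n: w\text{ has weighted order}\ge n\text{ at }P\}.\]
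The restriction of $w\in W_n$ to $E$ is its part $\bar w$ of weight $n$. We also assume:
\begin{itemize}
\item[(C)] $L^3>0$, and four elements of $W$, of degrees $n_1,\dots,n_4$, have no common zero on $V\setminus P$ or on $E$.
\item[(D)] Positive integers $k,m$ satisfy $k(m-1)=\iota+1$, and either $W_2=0$ or $km$ is even. The system $W_{km}$ has finitely many base points on $D$ and on $E$. At each of them, some member has nonzero differential on $V$, respectively on $E$.
\end{itemize}

\begin{prop}\label{prop!cover}
Under {\rm(A)--(C)}, $\Vt$ is klt and $W$ is a Gorenstein ring with Hilbert series
\[P_W(T)=P_V(T)-\frac{T}{1-T}P_E(T).\]
Assume also {\rm(D)}. Let $g\in W_{km}$ be general and let $v$ have degree $k$. Then $X_0=\Proj R[v]/(v^m-g)$ is quasismooth along $s=0$. If its quotient singularities there are terminal, then $X_0$ is canonical outside $P$ and satisfies conditions 1 and 2 of Definition \ref{dfn}, with
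\[S=(\bar f=v^m-\bar g=0)\subset\PP(\alpha,k),\qquad R(Z,K_Z)=W[v]/(v^m-g).\]
\end{prop}

The hypotheses say nothing about singularities away from $D$ and $E$. These are controlled by a standard use of vanishing.

\begin{lemma}\label{lem!van}
Let $N$ be a normal projective 3-fold with quotient singularities apart from finitely many isolated Gorenstein singular points. Let $L$ be a nef and big $\QQ$-Cartier Weil divisor that is Cartier at those points. If one of those points is a base point of $|K_N+L|$, then it is canonical.
\end{lemma}
\begin{proof}
Let $\nu\colon N'\to N$ resolve the finitely many points. Then $\nu_*\Oh(K_{N'}+\nu^*L)=\mathfrak a\cdot\Oh(K_N+L)$, where the ideal $\mathfrak a$ vanishes exactly at those that are not canonical. This sheaf has $H^1=0$, by Kawamata--Viehweg vanishing and the Leray spectral sequence. So $H^0(K_N+L)$ surjects onto $\Oh_N/\mathfrak a$.
\end{proof}

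\begin{proof}[Proof of Proposition \ref{prop!cover}]
Since $D$ is ample, (A) shows that $V\setminus D$ has finitely many singular points. In particular $V$ is normal. By (C), $L$ is semiample and big. The divisor $K_{\Vt}+L=(1-\iota)L$ has no sections, so $\Vt$ is klt by Lemma \ref{lem!van}.

Vanishing and Serre duality give $H^1(\Vt,nL)=H^2(\Vt,nL)=0$ for all integers $n$. The higher direct images of $\Oh(nL)$ under $\Vt\to\Proj W$ also vanish. Hence $W$ is Cohen--Macaulay, with canonical module $\bigoplus_n H^0(K_{\Vt}+nL)=W(-\iota)$. The Hilbert series is obtained exactly as \eqref{eq!pluri}.

By Bertini's theorem and (D), the divisor $g=0$ is quasismooth along $D$, and $\bar g=0$ is a quasismooth curve in $E$. So $X_0$ is quasismooth along $s=0$ and has finitely many other singular points, and $S$ is quasismooth. Adjunction gives $K_{X_0}=\Oh(1)$ and shows that $S$ is a K3 surface.

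The blowup $Z$ of $X_0$ with weights $(\alpha,k)$ is the cyclic cover of the orbifold $\Vt$ defined by $g\in H^0(kmL)$. Therefore $K_Z$ is the pullback of $K_{\Vt}+k(m-1)L=L$. It is nef and big, and its ring of sections is $W[v]/(v^m-g)$.

It remains to see that $Z$ is canonical. Along $S$ it has terminal points $\frac1r(a,-a,-1)$, and along $s=0$ it is terminal by assumption. Elsewhere it is Gorenstein. Over the complement of the base locus of $W_{km}$ it is klt, hence canonical, because the branch divisor is general \cite[5.17, 5.20]{KM}. Over the base locus, both $v$ and $W_2$ vanish, by (D). Such points are base points of $|2K_Z|$, so Lemma \ref{lem!van} applies with $L=K_Z$.
\end{proof}

\subsection{Recognising the target}\label{sec!target}
In Sections \ref{sec!five} and \ref{sec!codim5} we verify (A)--(D) for six 3-folds with the data of Table \ref{tab!data}. The Hilbert series of $V_5$ and $V_6$ is \eqref{eq!PV} below. In the table, $L^3=H^3-\Oh_E(1)^2$, and $\overline W$ is the quotient of $W$ by the four elements in (C). These form a regular sequence, so $\overline W$ is an Artinian Gorenstein ring with Hilbert series $P_W\prod(1-T^{n_i})$. Note that $W_2=0$ except for $V_5$, where $km=10$.

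\begin{table}[ht]
\centering\footnotesize
$\begin{array}{lclclll}
V&\iota&E&L^3&n_i&P_{\overline W}&(k,m)\\\hline
V_1\colon(6)\subset\PP(1,2,3,3,4)&7&(8)\subset\PP(1,3,5,7)&1/140&3,4,5,7&1+T^6+T^{12}&(4,3)\\
V_2\colon(6,8)\subset\PP(1,2,3,3,4,5)&4&(9)\subset\PP(1,3,4,6)&1/120&3,4,5,6&1+T^7+T^{14}&(5,2)\\
V_3\colon(6,9)\subset\PP(1,2,3,3,4,5)&3&(10)\subset\PP(1,3,5,5)&1/60&3,4,5,5&1+T^6+T^7&(4,2),\\
&&&&&\quad{}+T^8+T^{14}&(1,5)\\
V_4\colon(10)\subset\PP(1,2,3,4,5)&5&(11)\subset\PP(1,4,5,7)&1/210&4,5,6,7&(1+T^8)(1+T^9)&(6,2)\\
V_5&4&(6)\subset\PP(2,2,3,4)&1/56&2,3,4,7&1+T^6+T^{12}&(5,2)\\
V_6&4&(8)\subset\PP(1,3,4,5)&1/105&3,4,5,7&(1+T^6)(1+T^9)&(5,2)
\end{array}$
\caption{The six Fano 3-folds.}\label{tab!data}
\end{table}

Multiplication into the socle of $\overline W$ is a perfect pairing, and this determines $\overline W$ in each case. Lifting generators and relations describes $W$.
\begin{itemize}
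\item If $P_{\overline W}=1+T^a+T^{2a}$, then $\overline W=\CC[w_a]/(w_a^3)$. So $W$ is a hypersurface of degree $3a$.
\item If $P_{\overline W}=(1+T^a)(1+T^9)$ with $a=6$ or $8$, then $\overline W=\CC[w_a,w_9]/(w_a^2,w_9^2)$. So $W$ is a complete intersection of degrees $2a$ and $18$.
\item For $V_3$, we get $\overline W=\CC[w_6,w_7,w_8]/(w_6^2,\,w_6w_7,\,w_7^2-w_6w_8,\,w_7w_8,\,w_8^2)$. So $W$ is Gorenstein of codimension 3 with relations of degrees $12,\dots,16$. These are the Pfaffians of a homogeneous skew $5\times5$ matrix \cite{BE}.
\end{itemize}
It follows that $W[v]/(v^m-g)$ has the weights and format of the family $Y$ in Table \ref{tab!seven}. For $V_3$, the equation $v^m=g$ eliminates a generator of degree $8$ or $5$. Likewise $R[v]/(v^m-g)$ has the weights and format of $X$. Varying the equations, or the entries of the matrix, deforms both rings flatly to general members.

In the first five rows the general $X$ is known to be terminal. Quotient singularities are locally constant in quasismooth families, so $X_0$ is terminal along $s=0$. For $X^*$ this is checked in Section \ref{sec!Xstar}. Theorem \ref{thm!seven} is thus reduced to the verifications in Sections \ref{sec!five} and \ref{sec!codim5}.

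\section{Completing the web}\label{sec!web}
\subsection{The sixteen missing families}
We use the following result from \cite[Theorem 1.3, \S3.3.3 and Figure 3]{C}. The transitions constructed there divide the 137 families into a main component with 121 nodes, components with seven and five nodes, and four isolated nodes. The sixteen nodes outside the main component are as follows.
\begin{itemize}\raggedright
\item Nodes 19, 74, 78, 81, 82, 114, 115 form one component. They are
$X_{28}\subset\PP(1,3,4,5,14)$, $X_{12,15}\subset\PP(1,3,4,5,6,7)$, $X_{12,18}\subset\PP(3,4,4,5,6,7)$, $X_{12,21}\subset\PP(3,4,5,6,7,7)$, $X_{12,28}\subset\PP(3,4,5,6,7,14)$, $X_{12,14,15}\subset\PP(3,4,5,6,7,7,8)$ and $X_{12,15,16}\subset\PP(3,4,5,6,7,8,9)$.
\item Nodes 17, 20, 22, 23, 80 form another. They are
$X_{21}\subset\PP(1,3,4,5,7)$, $X_{28}\subset\PP(3,4,5,7,8)$, $X_{40}\subset\PP(3,4,5,7,20)$, $X_{46}\subset\PP(4,5,6,7,23)$ and $X_{10,21}\subset\PP(3,4,5,5,6,7)$.
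\item The isolated nodes 113, 116, 136, 137 are the four targets of codimension 3 in Table \ref{tab!seven}.
\end{itemize}

Since \cite{C} refers to most families by number only, we explain how to recover this description. The sixteen families listed have $P_2=p_g\le1$. By Lemma \ref{lem!invts}, a transition within the list of 137 lowers $P_2-p_g\ge0$ by $h^0(A)$. So no arrow leaves this set.

Suppose that a transition constructed in \cite{C} ends in the set. We claim that $h^0(A)=0$. This is visible for the three unprojections of type $\mathrm{II}_1$. For type I we have $h^0(A)\le p_g(Y)$. The case $h^0(A)=p_g(Y)=1$ would give $p_g(X)=2$ and $P_2(X)=3$, whereas Riemann--Roch gives $P_2(X)>3$. So the source also has $P_2=p_g\le1$. The main component contains the sextic in $\PP^4$, and hence contains none of the sixteen.

Finally, node 74 has codimension 2 and $p_g=1$, so it is $X_{12,15}$. Its basket contains $(2,7)$. Its five targets are therefore the five other families above with a point $(2,7)$, and this fixes the distribution into components.

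\begin{proof}[Proof of Theorem \ref{thm!main}, parts 1 and 3]
The first five sources in Table \ref{tab!seven} lie in the main component, and so does $Y_{10,18}$. The first two rows attach the two smaller components, and the next three rows attach three isolated nodes. The last two rows attach $X_{10,12,18}$ through $X^*$.
\end{proof}

\subsection{The last family has no neighbour in the list}
\begin{proof}[Proof of Theorem \ref{thm!main}, part 2]
The family $Y=X_{10,12,18}$ has $p_g=P_2=0$ and basket $\{4\times(1,3),\,2\times(1,5),\,(3,7)\}$. By \eqref{eq!pluri} with $n=2$, it is not the source of any transition.

Suppose $X\to Y$ with $X$ in the list, so that $R(X,K_X)$ has at most seven generators. By Lemma \ref{lem!invts}, $p_g(X)=1$ and $\Be(X)=\{i\times(1,3),\,j\times(1,5),\,k\times(3,7)\}$ with $i\le4$, $j\le2$, $k\le1$. Put $p=P_2(X)\ge1$ and $\beta=i+j+3k\le9$. Riemann--Roch gives
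\[K_X^3=2p-\tfrac23i-\tfrac45j-\tfrac{12}7k,\quad P_3=5p-\beta,\quad P_4=14p-4\beta+2k,\quad P_5=30p-10\beta+i+7k.\]
The number $N$ of generators of degree $\le4$ is at least $\max\{P_3,\,P_4-\binom p2\}$. A point $(3,7)=\frac17(2,5,6)$ needs generators of degrees $\equiv0,5,6\bmod7$, so $N\le4$ if $k=1$. Similarly $N\le6$ if $j>0$. From $P_3\le7$ we get $p\le3$.

If $p=3$, then $\beta\ge8$, so $k=1$. But $N\ge41-4\beta\ge5$, a contradiction.

If $p=2$, then $N\ge27-4\beta+2k$. For $k=1$ this forces $\beta\ge7$. For $k=0$ it forces $\beta\ge5$, hence $j>0$, hence $\beta=6$. In both cases $K_X^3<0$.

If $p=1$, there are exactly $P_5$ generators of degree $\le5$. Since $K_X^3>0$, either $k=0$ and $\beta\le2$, or $k=1$ and $\beta=3$. In the first case $P_5\ge10$. In the second $P_5=7$, and there is another generator of degree divisible by 7. Both cases give too many generators.
\end{proof}

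\section{Five K3 transitions in codimension $\le3$}\label{sec!five}
Every assertion below about orders and leading forms is obtained by setting $s=1$, substituting the displayed coordinates and expanding. We write $P_x$ for the coordinate point of a variable $x$. To check (D) it suffices to use a subsystem of $W_{km}$.

\subsection{The 3-fold $V_1$ and the transition $X_{6,12}\to Y_{12,18}$}
Let $V_1=(yt=zz')\subset\PP(1,2,3,3,4)$, with coordinates $s,y,z,z',t$. Condition (A) is clear. Put
\[w_3=z-z',\quad w_4=sz'-y^2-t,\quad w_5=s^2z'-sy^2-yz,\quad w_7=s(s^2t-syz-z^2)-yw_5.\]
On $s=1$, use the coordinates $y$, $p=z-y^2$, $w_5$, $w_7$ with weights $1,3,5,7$. Then
\[yt-zz'=yw_7-pw_5,\qquad w_3=p-yz-w_5,\qquad w_4=-z^2+(1-y)w_5-w_7.\]
This proves (B). It also shows that $w_n\in W_n$, with $\bar w_3=p-y^3$ and $\bar w_4=-y^4$. The four forms have no common zero on $E$, and their only common zero with $s=1$ is $P$.

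On $D$, the equations $w_3=w_4=0$ give $z^2=-y^3\ne0$, and then $w_5w_7=-y^3z^2\ne0$. This proves (C), and shows that $w_3^4,w_4^3,w_5w_7$ have no common zero on $D$. Their common zeros on $E$ are $P_{w_5}$ and $P_{w_7}$, where $\dd(w_5w_7)\ne0$. This proves (D).

\subsection{The 3-fold $V_2$ and the transition $X_{6,8,10}\to Y_{10,21}$}
On $\PP(1,2,3,3,4,5)$ with coordinates $s,y,z,a,t,u$, put
\[b=\tfrac13(y^2-sz-t),\quad h=st-2sb-yz,\quad c=u-h,\quad e=3z^2-2sh-yt.\]
Define $V_2$ by
\[f_6=3yt-z^2+8a(z+a)-2su,\qquad f_8=(z-a)u-3ah-(t+b)(t-2b).\]

\paragraph{(A)} On $s=0$, $f_6$ is a nondegenerate quadratic form in $y,t,z,a$, and $\partial f_8/\partial u=z-a$. At $P_u$ the two differentials are multiples of $\dd s$ and $\dd(z-a)$. So we need only consider the other points with $s=z-a=0$. There
\[f_6=3(yt+5a^2),\qquad f_8-\tfrac15yf_6=-\tfrac2{45}(25t^2+16ty^2-5y^4),\]
and these meet transversally.

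\paragraph{(B)} On $s=1$, eliminate $u$ by $f_6$, and take $f=f_8$. Use coordinates $y,a,b,p$ of weights $1,3,4,6$, where
\[z=y^2-y^3-5b+3y^5+6yb+p,\qquad t=y^3+2b-3y^5-6yb-p.\]
Then $a,b,c,e$ lie in $W$, in degrees $3,4,5,6$, and
\begin{gather*}
\bar c=4y(y^4+ay+b),\qquad \bar e=2p+12y^2(y^4-b),\\
\bar f=\tfrac14\bar e\,(6a+y^3)-4a^3+y(3b^2+6y^4b+2y^8).
\end{gather*}
A change of the coordinates $a$ and $p$ turns $\bar f$ into $a'p'+y(3b^2+6y^4b+\frac{109}{54}y^8)$. Hence both $E$ and the curve $E\cap(b=0)$ are quasismooth.

\paragraph{(C)} The forms $a,b,\bar c,\bar e$ have no common zero. On $V_2$, the equations $a=b=c=e=0$ give
\[t=y^2-sz,\qquad yt=z^2=su,\qquad zu=t^2.\]
If $z\ne0$, then $s,t\ne0$ and $z^3=st^2$. So $y^2=z^4/t^2=sz$ and $t=0$, a contradiction. Hence $z=t=y=0$ and $u=h=0$, and the point is $P$.

\paragraph{(D)} Use $c^2,a^2b,be$. Their common zeros satisfy $b=c=0$ or $a=c=e=0$. By (C), it suffices to check that $\dd b\ne0$ in the first case, and $\dd e\ne0$ in the second.

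On $E$, the first case gives finitely many points of the quasismooth curve $b=0$. The second gives only $P_b$, where $\dd\bar f=3b^2\dd y$ and so $\dd\bar e\ne0$.

On $D$, the second case gives $z=yt=0$ and $(2t+y^2)(5t-2y^2)=0$, so it does not occur. The first case gives
\[3y^3=z^2-8az-8a^2,\qquad y(4az-z^2-y^3)=0.\]
This is a finite set on which $z\ne a$. There $f_8$ can be solved for $u$, and $f_6|_{s=b=0}$ has nonzero differential. So $\dd b\ne0$ on $V_2$.

\subsection{The 3-fold $V_3$ and the two Pfaffian targets}
On $\PP(1,2,3,3,4,5)$ with coordinates $s,y,z,a,t,u$, put
\[b=\tfrac23(2y^2-sz-t),\qquad c=st-yz+4ay,\qquad Q=z^2-7az+8a^2.\]
Define $V_3$ by
\begin{align*}
f_6&=yt-Q-2say-s^2b-su,\\
f_9&=s(b+t)^2+s^2zb+u(sz+2t-b)+c(2b-3t)+2ay(sz+2t+3b)+az(4a-z).
\end{align*}

\paragraph{(A)} On $s=0$, $f_6$ is a nondegenerate quadratic form in $y,t,z,a$, and $\partial f_9/\partial u=\frac43(2t-y^2)$. At $P_u$ the two differentials are multiples of $\dd s$ and $\dd t$. On $s=2t-y^2=0$ the equations become
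\[y^3=2Q,\qquad z^3-26az^2+144a^2z-160a^3=0.\]
The cubic is squarefree and coprime to $Q$, so these meet transversally away from $P_u$.

\paragraph{(B)} On $s=1$, eliminate $u$ by $f_6$, and take $f=f_9$. Use coordinates $y,a,p,q$ of weights $1,3,5,5$, where
\[t=2y^3-2y^4-4ay+p,\qquad z=2y^2-2y^3+5y^4+7ay-p-3q.\]
Then $b=-2y(y^3+a)+2q$. The forms $a,b,c,u$ lie in $W$, in degrees $3,4,5,5$, and
\begin{gather*}
\bar c=p-5y^5-7ay^2,\qquad \bar u=6y^5+10ay^2-2q,\\
\tfrac12\bar f=\bar u^2-\bar c\bar u-\bar c^2+y^2\big((9y^3+11a)\bar c-6(y^3+a)\bar u\big)+y(10a^3+7a^2y^3-y^9).
\end{gather*}
Completing squares in $\bar c,\bar u$ leaves $\frac25y(25a^3+27a^2y^3+3ay^6-7y^9)$. This is squarefree, so $E$ is quasismooth.

\paragraph{(C)} The forms $a,\bar b,\bar c,\bar u$ have no common zero. On $V_3$, the equations $a=b=c=u=0$ give $st^2=0$, $st=yz$, $yt=z^2$ and $t+sz=2y^2$. The only solution is $P$.

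\paragraph{(D) for $(k,m)=(1,5)$} Use $c,u$. On $E$ their common zeros are finite in number. Their differentials are independent on $\AA^4$, so one of them is nonzero on $E$. On $D$ the common zeros satisfy
\[y(4a-z)=0,\qquad yt=Q,\qquad 8ay^3+az(4a-z)=0,\]
so they are $P_y$ and $P_t$. At both points $\dd f_6,\dd c,\dd u$ are independent, so one of $\dd c,\dd u$ is nonzero on $V_3$. The equation $v^5=g$ eliminates $u$, which puts $X_0$ in $\PP(1,1,2,3,3,4)$.

\paragraph{(D) for $(k,m)=(4,2)$} Use $b^2,ac,au$. Common zeros with $a\ne0$ satisfy $c=u=0$ and have just been treated. By (C), it remains to show that $a=b=0$ is a finite set on which $\dd a\ne0$.

On $E$ it consists of the two points $y=a=\bar u^2-\bar c\bar u-\bar c^2=0$, where $y,a$ are local coordinates. On $D$ it is given by $t=2y^2$, $z^2=2y^3$ and $y^2(2u+3yz)=0$. So it consists of $P_u$, where $\dd a\ne0$ by the computation in (A), and one more point, where $f_6,f_9$ can be solved for $t,u$.

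\subsection{The 3-fold $V_4$ and the transition $X_{10,12}\to Y_{12,16,18}$}
On $\PP(1,2,3,4,5)$ with coordinates $s,y,z,t,u$, put $h=sz-2y^2$. Define $V_4$ by $f=F-u^2$, where
\[F=s^2(h+t)^2-4y^3h-2yt^2+z^2(2t+y^2)-10syzt+16y^3t.\]
The four sections are
\begin{align*}
b&=h-t,& e&=z^2+8y^3+8yt+4su-4s^2b-8s^2t,\\
c&=3u-3sb+yz-2st,& w&=6se+2yc+13zb-16(2zt+sz^2-4syt).
\end{align*}

\paragraph{(A)} On $s=0$ we have $F=z^2(2t+y^2)-2y(t^2-8y^2t-4y^4)$. The second term is squarefree and coprime to $2t+y^2$. So the only critical point of $F|_{s=0}$ is the origin.

\paragraph{(B)} On $s=1$, use coordinates $y,u,p,q$ of weights $1,4,5,7$, where
\[t=y^3+2y^4+p,\qquad z=2y^2+y^3+y^4+5y^5-11y^6+(1-\tfrac12y^2)u+(5y-1)p+q.\]
Then
\[\bar f=2u(q+3y^2p+y^3u+11y^7)+2y(p-4y^5)(4p-15y^5),\]
which has an isolated critical point. The forms $b,c,e,w$ lie in $W$, in degrees $4,5,6,7$, and
\begin{align*}
\bar b&=u-y^4,&\bar e&=y(49y^5+6yu-12p),\\
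\bar c&=4p+yu-14y^5,&\bar w&=-3(8q+36y^2p+12y^3u+41y^7).
\end{align*}

\paragraph{(D)} Use $b^3,e^2,cw$. On $D$, the equations $b=e=0$ give $t=-2y^2$, $z^2=8y^3$ and $u^2=-7y^2z^2\ne0$. Then $cw=6y(3u+yz)(u+11yz)\ne0$.

On $E$, the equations $\bar b=\bar e=0$ give $P_p$, $P_q$ and the point $(y,u,p,q)=(1,1,\frac{55}{12},-\frac{997}{36})$. At the last point $\bar c=\frac{16}3$ and $\bar w=\frac{32}3$. At $P_p$ and $P_q$, the differential $\dd(\bar c\bar w)$ is a nonzero multiple of $\dd q$ and $\dd p$ respectively, and it is nonzero on $E$.

\paragraph{(C)} We have just seen that there is no common zero on $D$ or $E$. Let $\Gamma=(b=c=e=0)\subset\PP(1,2,3,4,5)$. Eliminating $t$ and $u$ identifies $\Gamma$ with a curve $z^2-8y^3+s(\cdots)=0$ in $\PP(1,2,3)$. It is irreducible of degree 1, and its point at infinity is not on $V_4$. So $f$ has exactly ten zeros on $\Gamma$, counted with multiplicity.

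If we give $q$ weight 6, the leading forms of $b,c,e$ become $\bar b$, $\bar c$ and $\bar e-4q$, and $f$ has order $\ge10$. Thus $y$ is a parameter on $\Gamma$ at $P$, and $u,p,q$ vanish there to orders at least $4,5,6$. All ten zeros of $f$ are therefore at $P$.

\section{A canonical 3-fold in codimension 5 with two K3 transitions}\label{sec!codim5}
\subsection{The format}
Take variables $s,y,z,z',t,u,u',x_6,x_7,C$ of weights $1,2,3,3,4,5,5,6,7,6$. Define $\Ka\subset\AA^{10}$ by
\[M\xi=0,\quad \adj M=C\,\xi\xi^{\mathsf T},\qquad\text{where}\quad
M=\begin{pmatrix}z&t&u'\\t&u&x_6\\u'&x_6&x_7\end{pmatrix},\quad
\xi=\begin{pmatrix}z'\\-y\\s\end{pmatrix}.\]
On $s=1$ the equations reduce to
\begin{equation}\label{eq!chart}
u'=yt-zz',\qquad x_6=yu-z't,\qquad x_7=yx_6-z'u',\qquad C=zu-t^2.
\end{equation}

\begin{lemma}
$\Ka$ is a Gorenstein variety of dimension 6, smooth away from the $C$-axis. A complete intersection of degrees $5,6$ in $\Proj\CC[\Ka]$ has $\iota=4$, degree $\frac17$ and Hilbert series
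\begin{equation}\label{eq!PV}
\frac{1+T^3+T^4+T^5+T^6+T^9}{(1-T)(1-T^2)(1-T^3)(1-T^7)}.
\end{equation}
\end{lemma}
\begin{proof}
Modulo $C$ we may write $M=\eta\eta^{\mathsf T}$, where $\eta$ has weights $\frac32,\frac52,\frac72$. Thus $\CC[\Ka]/(C)$ is the ring of invariants of $\CC[\eta,\xi]/(\eta\cdot\xi)$ under $\eta\mapsto-\eta$. This involution is free in codimension 1 and preserves the residue form. So the invariant ring is a Gorenstein domain of dimension 5.

By \eqref{eq!chart}, $\Ka$ has a component of dimension 6 on which $C\not\equiv0$. Its ideal $\mathfrak p$ lies in $(C)$, because the component meets $C=0$ in dimension 5. Hence $\mathfrak p=C\mathfrak p$, and so $\mathfrak p=0$. Thus $\CC[\Ka]$ is a Gorenstein domain. Taking the even part of the Hilbert series of $\CC[\eta,\xi]/(\eta\cdot\xi)$ and multiplying by $1-T^5$ gives \eqref{eq!PV}, which determines $\iota$ and the degree.

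For smoothness, the $\mathrm{GL}_3$ symmetry lets us assume $s\ne0$ or $z\ne0$. In the first case use \eqref{eq!chart}. In the second, the equations can be solved for $z',u,x_6,x_7$.
\end{proof}

Put $a=\frac12(z'-z)$ and $h=t-sa$. Define two 3-folds in $\Proj\CC[\Ka]$ by
\begin{align*}
V_5\colon\quad u&=u',& C&=x_6+2y^3+2a^2;\\
V_6\colon\quad u&=2u'-2yz-2sy^2+sh,& C&=x_6+2y^3+2a^2-az-yh.
\end{align*}

\subsection{The divisor $D$}\label{sec!D}
We check (A) for both 3-folds at once. Where $s=0$ and $\xi\ne0$, the variety $\Ka\cap(s=0)$ has coordinates $y,z',\rho,\theta,x_7$, with
\[(z,t,u)=\rho\,(y^2,yz',z'^2),\qquad (u',x_6)=\theta\,(y,z'),\qquad C=\rho x_7-\theta^2.\]
The quintic becomes $\rho z'^2=\theta y$ for $V_5$, and $\rho(z'^2+2y^3)=2\theta y$ for $V_6$. It is smooth and does not involve $x_7$. Where $\rho\ne0$, the sextic can be solved for $x_7$. On $\rho=0$ the two equations are
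\begin{equation}\label{eq!rho}
\theta y=0,\qquad \theta^2+\theta z'+\tfrac12z'^2+2y^3=0,
\end{equation}
and these meet transversally.

Where $\xi=0$ we have $M=\eta\eta^{\mathsf T}$. The sextic can be solved for $C$, and the quintic is the smooth conic $\eta_2^2=\eta_1\eta_3$ or $\eta_2^2=2\eta_1\eta_3$. This proves (A).

The locus $D\cap(y=0)$ consists of this conic and two further curves. On those two curves $z=t=0$ and $a\ne0$, and $x_7$ is a coordinate. In both cases we shall find elements $a\in W_3$, $b\in W_4$ and $w\in W_7$ with
\begin{equation}\label{eq!abw}
b\equiv\lambda t\bmod(s,y)\quad(\lambda\ne0),\qquad w\equiv x_7\bmod(s,y,t).
\end{equation}
These have no common zero on $D\cap(y=0)$, since $a$ vanishes there only at $P_{x_7}$. The common zeros of $a^2b$ and $aw$ on $D\cap(y=0)$ are the following four points.
\begin{itemize}
\item The two points with $z'\ne0$ and $x_7=0$. They have local orbifold coordinates $s,y,x_7$, so $\dd(aw)\ne0$.
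\item The point $\eta=(1,0,0)$ of the conic. It has coordinates $s,y,t$, so $\dd(a^2b)\ne0$.
\item The point $P_{x_7}$. It has coordinates $y,z',x_6$, so $\dd(aw)\ne0$.
\end{itemize}
Thus \eqref{eq!abw} implies (C) and (D) along $D\cap(y=0)$.

An orbifold point with $y\ne0$ would have index 2. This forces $z'=\rho=\theta=0$, contradicting \eqref{eq!rho}. It follows that the four points above are the only orbifold points. Three are of type $\frac13(1,2,1)$ and one is of type $\frac17(2,3,6)$.

\subsection{The 3-fold $V_5$ and the transition $X^*\to Y_{10,18}$}
By \eqref{eq!chart}, the chart $s=1$ is the hypersurface $f=x_6+2y^3+2a^2-C$ in the coordinates $y,z,a,t$. Give these weights $2,2,3,4$. Then
\[\bar f=z^3-yz^2-zt+2y^3+2a^2,\]
which proves (B). Put $w=x_7+sC$. On $s=1$ it equals $yx_6-2au-t^2$. So $y,a,t,x_6,w$ lie in $W$, with $\bar x_6=-z(yz+t)$ and $\bar w=2az^2$. In particular \eqref{eq!abw} holds with $b=t$.

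On $y=a=t=0$ we have $f=\bar f=z^3$. Together with Section \ref{sec!D}, this proves (C) for $y,a,t,w$.

For (D), all base points satisfy $y=0$, because $y^5\in W_{10}$. Those on $D$ have been treated. On $E$, the only common zero of $y^5,a^2t,tx_6,aw$ is $P_t$, where $\dd(yt^2)\ne0$.

\subsection{The 3-fold $V_6$ and the transition $X^*\to Y_{10,12,18}$}
\paragraph{(B)} By \eqref{eq!chart}, the chart $s=1$ is the hypersurface
\[f=h^2-2h(z+yz-y^2)+2z^3+a^2+2a(2z^2-3yz+y^2-z)\]
in the coordinates $y,z,a,h$. Introduce coordinates $x,p,r,q$ of weights $1,3,4,5$ by
\[z=x^2+p,\qquad y=z-x,\qquad h=r+zx,\qquad a=2p+r+q-z^2-zx.\]
Then $f=2pq+r^2+(r+q-z^2)^2$. So $\bar f=2pq+r^2+(r-x^4)^2$, which has an isolated critical point.

\paragraph{(C)} Put
\[b=sa+5h+2(y^2-sz),\qquad c=5(u'-ay)+12(yz+sh)-2sb.\]
On $s=1$ we have $b=6r+q+z^2$ and $c=5(zr-xr+z^2x+zp-2az)-2q$. So $a,b,c$ lie in $W$, with
\[\bar a=2p-x^3,\qquad\bar b=6r+x^4,\qquad\bar c=5x(3x^4-3xp-r)-2q.\]
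Where these three vanish, $\bar f=\frac{50}9x^8$. So they have no common zero on $E$. On $D$ with $y=1$ we have
\begin{equation}\label{eq!abc}
2a=z'-\rho,\qquad b=5\rho z'+2,\qquad 2c=\rho(5z'^2+39)-5z',
\end{equation}
and again there is no common zero.

In $\AA^4$, the equations $a=b=c=0$ give $h=\frac25(z-y^2)$ and define the Weierstrass cubic
\[\Gamma\colon\quad 5z^2-14yz+2y^3-\tfrac{24}5(z-y^2)=0.\]
Let $O$ be its point at infinity. On $\Gamma$ we have $yh-z^2=u'=-\frac{12}5(yz+h)$, so $f$ has a pole of order at most 8 at $O$. The point $P$ is smooth on $\Gamma$, and $f$ has a zero of order 8 there. Hence $\operatorname{div}f=8P-8O$, and $P$ is the only common zero of $a,b,c$ on $V_6\setminus D$.

It remains to construct $w$. Since $8P\sim8O$ and $P\not\sim O$, we have $7P\not\sim7O$. So the polynomials in $y,z$ of degree $\le7$ surject onto $\Oh_{\Gamma,P}/(y^7)$. Also $1,y,z,h$ have orders $0,1,2,3$ on $\Gamma$ at $P$. The functions $y,a,b,c$ are local coordinates on $\AA^4$, and with weights $1,3,4,5$ they define the same filtration as $x,p,r,q$. Therefore, modulo functions of order $\ge7$, the local ring is spanned by those polynomials together with
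\[a\cdot\{1,y,z,h\},\qquad b\cdot\{1,y,z\},\qquad c\cdot\{1,y\},\qquad a^2.\]
All of these have degree $\le7$. Subtracting a suitable combination from $x_7$ and homogenising with $s$ gives $w\in W_7$ satisfying \eqref{eq!abw}. This proves (C) for $a,b,c,w$.

\paragraph{(D)} Since $c^2,a^2b\in W_{10}$, all base points satisfy $c=ab=0$. On $D\cap(y\ne0)$ this forces $\rho\ne0$, by \eqref{eq!rho} and \eqref{eq!abc}. There $\rho,z'$ are coordinates on $D$. On $E$ it forces $p\ne0$, so that $\bar f$ can be solved for $q$. In both cases the formulas above show that $c=ab=0$ is a finite set on which $\dd a\ne0$ and $\dd b\ne0$.

At a base point with $a\ne0$ we get $\dd(a^2b)\ne0$. At a base point with $a=0$ and $w\ne0$ we get $\dd(aw)\ne0$. Finally, suppose that $a=c=w=0$ at a base point. By Section \ref{sec!target}, whose description of $W$ uses only (A)--(C), the ring $W$ has two more generators $w_6,w_9$ and a relation $w_9^2+\cdots$ of degree 18. We have $b\ne0$ by (C), and $bw_6\in W_{10}$, so $w_6=0$. The relation then gives $w_9=0$. So every element of $W$ of odd degree vanishes at the point.

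However, the orbifold points of $\Vt$ have indices $3$, $5$ and $7$, so $105L$ is Cartier. By the base point free theorem \cite[3.3]{KM}, $|105nL|$ is free for all large $n$, including odd $n$. This contradiction proves (D).

\subsection{The family $X^*$}\label{sec!Xstar}
Let $v$ have weight 5, and let $X^*$ be a general complete intersection of degrees $5,6,10$ in $\Proj\CC[\Ka][v]$. Eliminating $v$ and $C$ embeds it in $\PP(1,2,3,3,4,5,5,6,7)$. It has $K=\Oh(1)$, $p_g=1$ and $K^3=\frac27$.

The double covers $X_0\colon(v^2=g)$ of $V_5$ and $V_6$ both belong to this irreducible family, and they are quasismooth along $s=0$. At each of the four orbifold points of Section \ref{sec!D} we have $g=0$ and $\dd g\ne0$. Passing to $X_0$ therefore replaces a local coordinate of weight $\equiv10$ by $v$. This gives three points $\frac13(1,2,2)$ and one point $\frac17(2,5,6)$, which are all terminal. So Proposition \ref{prop!cover} applies to both covers.

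By openness, $X^*$ is quasismooth along $s=0$ with the same four points. By Bertini's theorem it is smooth where $s\ne0$. Thus $X^*$ is a quasismooth canonical 3-fold. This completes the proofs of Theorems \ref{thm!seven} and \ref{thm!main}.\qed

\end{document}
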